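\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\p}{\partial}

\begin{document}

\title[KdV recursion and asymptotics of BGW numbers]{The KdV recursion and uniform large genus asymptotics of the Br\'ezin--Gross--Witten numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Guo, Norbury, Yang and Zagier that the
normalized Br\'ezin--Gross--Witten (BGW) numbers $C(\dd)$ of genus~$g$ are equal to $1/\pi+O(1/g)$,
uniformly in the number and the size of the arguments. We obtain it in the explicit form
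$\pi<1/C(\dd)\le\pi+2/(2g-1)$. The proof consists in telescoping a recursion with positive
coefficients that comes from the KdV hierarchy, and the constant is supplied by Wallis's product.
The same recursion gives a short proof of the polynomiality theorem for the large genus expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secintro}

The {\it Br\'ezin--Gross--Witten (BGW) numbers} first arose from a unitary matrix
integral~\cite{BG,GW}. By a conjecture of Norbury~\cite{N}, proved in~\cite{CGG}, they coincide with
the intersection numbers
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^\Theta_g
=\int_{\overline{\mathcal M}_{g,n}}\Theta_{g,n}\,\psi_1^{d_1}\cdots\psi_n^{d_n}\,,
\qquad d_1+\dots+d_n=g-1\,,
\]
of psi-classes with the Theta-class. For $\dd=(d_1,\dots,d_n)\in(\ZZ_{\ge0})^n$ put
\[
|\dd|:=d_1+\dots+d_n\,,\qquad g(\dd):=|\dd|+1\,,\qquad X(\dd):=\sum_{j=1}^n(2d_j+1)\,.
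\]
Guo, Norbury, Yang and Zagier~\cite{GNYZ} introduced the {\it normalized BGW numbers}
\begin{equation}\label{defC}
C(\dd):=\frac{2^{2g(\dd)-1}\prod_{j=1}^n(2d_j+1)!!}{(X(\dd)-1)!}\,
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^\Theta_{g(\dd)}\,,
\end{equation}
which are symmetric in $d_1,\dots,d_n$. Their main result \cite[Theorem~1]{GNYZ} is that
$|C(\dd)-1/\pi|\le K/g(\dd)$ for an absolute constant~$K$, with no restriction on $n$ or~$\dd$.
Our purpose is to give a simpler proof. It yields the following more precise statement.

\begin{thm}\label{thmuniform}
For all $n\ge1$ and all $\dd\in(\ZZ_{\ge0})^n$, we have
\begin{equation}\label{main}
\pi\;<\;\frac1{C(\dd)}\;\le\;\pi+\frac2{2g(\dd)-1}\,.
\end{equation}
In particular,
\begin{equation}\label{main2}
0\;<\;\frac1\pi-C(\dd)\;\le\;\frac{2}{\pi^2\,g(\dd)}\,.
\end{equation}
\end{thm}

\noindent For $n=1$ one has $1/C(g-1)-\pi\sim\pi/(4g)$, so for large~$g$ the error term
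in~\eqref{main} is optimal up to a factor~$4/\pi$.

Let us recall the earlier approaches. The case of fixed~$n$ was treated by Eynard {\it et
al}~\cite{EGGGL} using resurgence. The proof of the uniform statement in~\cite{GNYZ} adapts
Aggarwal's method~\cite{Agg} to the Virasoro recursion for the BGW numbers (see~\cite{GYZ} for the
analogue for Witten's intersection numbers). It treats the lower and upper bounds separately. For the
upper bound it uses closed formulas for the one- and two-point numbers, an estimate of the quadratic
terms, a majorant in two variables which is controlled by a contour integral, and a division into
three ranges of~$n/X(\dd)$. More recently, C.~Yang and X.~Zhang~\cite{YZ} used the BKP hierarchy to
prove the inequalities $C(g-1)\le C(\dd)\le C(1^{g-1})$ conjectured in~\cite{GNYZ}, where $g=g(\dd)$
and $d^m$ stands for $m$ copies of~$d$. These reduce the uniform asymptotics to those of the single
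sequence $C(1^{g-1})$. As explained in~\cite{GNYZ}, the limit of this sequence can then be extracted
from the Riemann--Hilbert analysis of the Painlev\'e~II equation by Its and Kapaev~\cite{IK}.

We use none of these results. The idea is to increase the genus rather than to decrease it. The KdV
hierarchy expresses $C(a+1,\dd)-C(a,\dd)$ as a sum of positive terms (Proposition~\ref{proprec}), so
$C$ is increasing in each argument. Summing over~$a$ shows that adjoining one more argument, however
large, changes $1/C(\dd)$ by at most $2/(2g(\dd)-1)$. Hence, for large~$N$, the number $1/C(N,\dd)$
is close both to $1/C(\dd)$ and to $1/C(N)$, and the latter tends to~$\pi$ by Wallis's formula.

The two ingredients of Proposition~\ref{proprec}, the Lenard recursion and the homogeneity equation,
are standard. Reading the Lenard recursion as a relation among intersection numbers goes back to
Witten~\cite{W}, and relations coming from KdV have been applied to large genus problems with
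fixed~$n$, e.g.~in~\cite{LX,HLX}. For the BGW numbers, KdV and homogeneity were combined
in~\cite{BR,DYZ} to obtain generating series, and in \cite{BR} and \cite[Section~9]{GNYZ} to obtain
the Painlev\'e~XXXIV hierarchy. What we add is the observation that in the normalization~\eqref{defC}
they give a recursion that is monotone and telescopes.

The recursion also gives a short proof of the second theorem of~\cite{GNYZ}. As in that paper, put
\begin{equation}\label{defgamma}
\gamma(X):=\frac{\Gamma\bigl(\frac X2+1\bigr)^2}
{\pi\,\Gamma\bigl(\frac{X+1}2\bigr)\,\Gamma\bigl(\frac{X+3}2\bigr)}\,,\qquad
\widehat C(\dd):=\frac{C(\dd)}{\gamma(X(\dd))}\quad\bigl(\dd\in(\ZZ_{\ge1})^n\bigr)\,,
\end{equation}
and let $p_r(\lambda)$ be the number of entries of a tuple~$\lambda$ that are equal to~$r$.

\begin{thm}[{\cite[Theorem~2]{GNYZ}, cf.~\cite{EGGGL}}]\label{thmpoly}
There are polynomials $\widehat c_k\in\QQ[p_1,p_2,\dots]$, $k\ge1$, without constant term, such that
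for every fixed $m\ge0$ and $\lambda\in(\ZZ_{\ge1})^m$,
\begin{equation}\label{expansion}
\widehat C(a,\lambda)\;\sim\;1+\sum_{k\ge1}
\frac{\widehat c_k(p_1(\lambda),p_2(\lambda),\dots)}{X(a,\lambda)^k}\,,\qquad a\to\infty\,.
\end{equation}
If $p_r$ is given degree $2r+1$, then $\deg\widehat c_k\le k-1$.
\end{thm}

\noindent In the course of the proof we confirm two statements found numerically in~\cite{GNYZ}; see
Corollary~\ref{corgamma} and Remark~\ref{remW}.

Section~\ref{secreview} states the two known facts on which we rely, and Section~\ref{secrec} derives
the recursion from them. Theorem~\ref{thmuniform} is proved in Section~\ref{secuniform}, and
Theorem~\ref{thmpoly} in Section~\ref{secpoly}.

\section{Review of the BGW tau-function}\label{secreview}

Consider the generating series
\[
F:=\sum_{n\ge1}\frac1{n!}\sum_{\dd\in(\ZZ_{\ge0})^n}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^\Theta_{g(\dd)}\,t_{d_1}\cdots t_{d_n}\,.
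\]
We write $\p_k=\p/\p t_k$, denote $\p_0$ also by a prime, and set $u:=F''$. The following two facts
are classical; see \cite{GN,MMS}, and also \cite{A,BR,DN,DYZ}.

First, $F$ satisfies the {\it homogeneity equation} (the lowest Virasoro constraint)
\begin{equation}\label{L0}
\p_0F=\sum_{k\ge0}(2k+1)\,t_k\,\p_kF+\frac18\,.
\end{equation}
Second, $e^F$ is a tau-function of the KdV hierarchy. We use this in the form of the {\it Lenard
recursion}: the series $b_a:=(2a+1)!!\,\p_0\p_aF$ satisfy
\begin{equation}\label{Lenard}
b_{a+1}'=\tfrac14\,b_a'''+2\,u\,b_a'+u'\,b_a\,,\qquad a\ge0\,.
\end{equation}

\begin{remark}
The KdV hierarchy is often written as $(2a+1)!!\,\p_au=G_a'$. Here $G_0=u$, and the $G_a$ are the
polynomials in $u,u',\dots$ that satisfy~\eqref{Lenard} and are homogeneous of weight $2a+2$, where
$u^{(i)}$ has weight $i+2$. The equality $b_a=G_a$ is part of the definition of a tau-function
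(cf.~\cite{DYZ}), but it also follows from~\eqref{L0}. Indeed, the derivation
$E=\p_0-\sum_k(2k+1)t_k\p_k$ satisfies $EF=1/8$ and $[E,\p_k]=(2k+1)\p_k$, so
$E(b_a-G_a)=(2a+2)(b_a-G_a)$. The series $b_a-G_a$ does not involve~$t_0$, and $E$ multiplies every
monomial in $t_1,t_2,\dots$ by a number~$\le0$. Hence $b_a-G_a=0$.
\end{remark}

\section{A positive recursion for BGW numbers}\label{secrec}

Put $B(\dd):=\prod_{j}(2d_j+1)!!\,\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^\Theta_{g(\dd)}$.
Equation~\eqref{L0} says that $B(0)=1/8$ and that $B(0,\dd)=X(\dd)B(\dd)$ for $n\ge1$. From now on we
allow the empty tuple, with $|\emptyset|=X(\emptyset)=0$ and $C(\emptyset):=C(0)=1/4$. Then for all
$n\ge0$ and $k\ge1$,
\begin{equation}\label{zeros}
C(0,\dd)=C(\dd)\,,\qquad B(0^k,\dd)=\frac{(X(\dd)+k-1)!}{2^{2|\dd|+1}}\;C(\dd)\,.
\end{equation}
For $I\subset\{1,\dots,n\}$ we write $\dd_I=(d_i)_{i\in I}$.

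\begin{prop}\label{proprec}
For $a,n\ge0$ and $\dd\in(\ZZ_{\ge0})^n$, we have
\begin{equation}\label{rec}
C(a+1,\dd)-C(a,\dd)=\sum_{I\sqcup J=\{1,\dots,n\}}
w\bigl(X(a,\dd_I),X(\dd_J)\bigr)\,C(a,\dd_I)\,C(\dd_J)\,,
\end{equation}
where $I$ and $J$ may be empty and
\begin{equation}\label{defw}
w(\alpha,\beta):=2\int_0^1x^\alpha(1-x)^\beta(1-x^2)\,dx\,.
\end{equation}
\end{prop}

\begin{proof}
Applying $\prod_j(2d_j+1)!!\,\p_{d_j}$ to~\eqref{Lenard} and setting all $t_k=0$ gives
\begin{align*}
B(0^2,a+1,\dd)={}&\tfrac14\,B(0^4,a,\dd)\\
&+\sum_{I\sqcup J}\Bigl(2\,B(0^2,a,\dd_I)\,B(0^2,\dd_J)+B(0,a,\dd_I)\,B(0^3,\dd_J)\Bigr)\,.
\end{align*}
Multiply by $2^{2a+2|\dd|+3}/(X(a,\dd)+3)!$ and use~\eqref{zeros}. The left-hand side becomes
$C(a+1,\dd)$, and the first term on the right becomes $C(a,\dd)$. Put $\alpha=X(a,\dd_I)$ and
$\beta=X(\dd_J)$, so that $\alpha+\beta=X(a,\dd)$. The term indexed by $(I,J)$ becomes
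$C(a,\dd_I)\,C(\dd_J)$ times
\begin{equation}\label{wfactorial}
\frac{4\,(\alpha+1)!\,(\beta+1)!+2\,\alpha!\,(\beta+2)!}{(\alpha+\beta+3)!}\,.
\end{equation}
This equals $w(\alpha,\beta)$ by Euler's beta integral, since $4x(1-x)+2(1-x)^2=2(1-x^2)$.
\end{proof}

The term $J=\emptyset$ of~\eqref{rec} is $C(a,\dd)/\bigl((X+1)(X+3)\bigr)$, where $X=X(a,\dd)$. For
$n=0$ there is no other term, so Wallis's product gives
\begin{equation}\label{Wallis}
\frac1{C(N)}=4\prod_{a=1}^N\frac{2a\,(2a+2)}{(2a+1)^2}\;\longrightarrow\;\pi\,,\qquad N\to\infty\,.
\end{equation}
As an illustration, $C(1)=9/32$, and \eqref{rec} with $a=0$ and $\dd=(1)$ gives
\[
C(1,1)=\frac9{32}+\frac4{35}\cdot\frac9{32}\cdot\frac14+\frac3{35}\cdot\frac14\cdot\frac9{32}
=\frac{189}{640}\,,
\]
in agreement with \cite[Table~1]{GNYZ}.

\section{Uniform bounds in every genus}\label{secuniform}

\begin{lemma}\label{lemmono}
The numbers $C(\dd)$ are positive and strictly increasing in each argument. Moreover,
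$C(\dd_I)\le C(\dd)$ for every $I\subset\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
If $|\dd|=0$, then $C(\dd)=1/4$. Since $w>0$, positivity follows from~\eqref{rec} and the symmetry
of~$C$ by induction on the sum of the arguments. The right-hand side of~\eqref{rec} is therefore
positive, which gives the monotonicity. By~\eqref{zeros}, deleting an argument has the same effect as
lowering it to~$0$.
\end{proof}

The next lemma is the only estimate that we need.

\begin{lemma}\label{lemkey}
For all $N,n\ge0$ and $\dd\in(\ZZ_{\ge0})^n$, we have
\begin{equation}\label{key}
0\;\le\;\frac1{C(\dd)}-\frac1{C(N,\dd)}\;\le\;\frac2{2|\dd|+1}\,.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is contained in Lemma~\ref{lemmono}. For $0\le a<N$, the same lemma gives
$C(a,\dd_I)\,C(\dd_J)\le C(N,\dd)\,C(\dd)$. Insert this in~\eqref{rec} and sum over $(I,J)$ under the
integral sign in~\eqref{defw}. The result is
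\[
\frac{C(a+1,\dd)-C(a,\dd)}{C(N,\dd)\,C(\dd)}\;\le\;
2\int_0^1\bigl(x^{2a+1}-x^{2a+3}\bigr)\prod_{j=1}^n\bigl(x^{2d_j+1}+(1-x)^{2d_j+1}\bigr)\,dx\,.
\]
With $M(x):=\max\{x,1-x\}$, the $j$th factor of the product is at most
$x\,M(x)^{2d_j}+(1-x)\,M(x)^{2d_j}=M(x)^{2d_j}$. Now sum over $a=0,\dots,N-1$. Both sides telescope,
and since $C(0,\dd)=C(\dd)$ we get
\[
\frac1{C(\dd)}-\frac1{C(N,\dd)}\;\le\;2\int_0^1x\,M(x)^{2|\dd|}\,dx
\;=\;2\int_{1/2}^1x^{2|\dd|}\,dx\;\le\;\frac2{2|\dd|+1}\,.
\]
The equality is obtained by substituting $x\mapsto1-x$ on $[0,\frac12]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmuniform}]
Fix $\dd$. Starting from the tuple $(N)$, adjoin $d_1,\dots,d_n$ one at a time. The sum of the entries
is at least~$N$ at every stage, so $n$ applications of Lemma~\ref{lemkey} give
\[
0\;\le\;\frac1{C(N)}-\frac1{C(N,\dd)}\;\le\;\frac{2n}{2N+1}\,.
\]
By~\eqref{Wallis}, it follows that $1/C(N,\dd)\to\pi$ as $N\to\infty$. Letting $N\to\infty$
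in~\eqref{key}, we obtain
\[
0\;\le\;\frac1{C(\dd)}-\pi\;\le\;\frac2{2|\dd|+1}=\frac2{2g(\dd)-1}\,.
\]
As this holds for every tuple, we have $C(\dd)<C(1,\dd)\le1/\pi$, which completes the proof
of~\eqref{main}. Multiplying by $C(\dd)/\pi<1/\pi^2$ and using $2g-1\ge g$ gives~\eqref{main2}.
\end{proof}

\section{Polynomiality of the large genus expansion}\label{secpoly}

We now keep $\lambda\in(\ZZ_{\ge1})^m$ fixed and regard~\eqref{rec} as a difference equation in
$X=X(a,\lambda)$. By~\eqref{defgamma},
\[
\gamma(X+2)=\Bigl(1+\frac1{(X+1)(X+3)}\Bigr)\,\gamma(X)\,,
\]
so passing from $C$ to $\widehat C$ removes exactly the term $J=\emptyset$. That is, for $a\ge1$,
\begin{equation}\label{rechat}
\widehat C(a+1,\lambda)-\widehat C(a,\lambda)
=\sum_{\substack{I\sqcup J=\{1,\dots,m\}\\ J\ne\emptyset}}
C(\lambda_J)\;\rho_{X(\lambda_J)}\bigl(X(a,\lambda)\bigr)\;\widehat C(a,\lambda_I)\,,
\end{equation}
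where $\rho_q(X)=w(X-q,q)\,\gamma(X-q)/\gamma(X+2)$. By~\eqref{wfactorial},
\[
\rho_q(X)=\frac{2\,(q+1)!\,(2X-q+4)}{(X-q+1)(X-q+2)\cdots(X+3)}\;\frac{\gamma(X-q)}{\gamma(X+2)}\,,
\]
which is defined and positive for all real $X>q$.

We say that a function has a {\it rational expansion} if it has an asymptotic expansion in
$\QQ[[X^{-1}]]$ as $X\to+\infty$. By Stirling's formula, $\pi\gamma(X)$ has a rational expansion with
leading term~$1$. Hence $\rho_q(X)$ has one with leading term $4\,(q+1)!\,X^{-q-2}$. Also, by
Theorem~\ref{thmuniform}, $\widehat C(a,\lambda)\to1$ as $a\to\infty$.

The following inequality was observed numerically in \cite[Section~1]{GNYZ}.

\begin{cor}\label{corgamma}
For $n\ge1$ and $\dd\in(\ZZ_{\ge1})^n$, we have $C(\dd)\le\gamma(X(\dd))$, with equality if and only
if $n=1$.
\end{cor}

\begin{proof}
By~\eqref{rechat}, the sequence $a\mapsto\widehat C(a,\lambda)$ is constant if $m=0$ and strictly
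increasing if $m\ge1$. Its limit is~$1$.
\end{proof}

To solve~\eqref{rechat}, we define functions $W_\lambda(X)$ of a real variable $X>X(\lambda)$ by
induction on~$m$. Put $W_\emptyset:=-1$, and for $m\ge1$ put
\begin{align}
R_\lambda(X)&:=\sum_{\substack{I\sqcup J=\{1,\dots,m\}\\ J\ne\emptyset}}
C(\lambda_J)\;\rho_{X(\lambda_J)}(X)\;W_{\lambda_I}\bigl(X-X(\lambda_J)\bigr)\,,\label{defR}\\
W_\lambda(X)&:=-\sum_{i\ge0}R_\lambda(X+2i)\,.\label{defW}
\end{align}
These functions do not depend on the order of the entries of~$\lambda$.

\begin{prop}\label{propW}
For $m\ge1$, the series~\eqref{defW} converges, and $W_\lambda$ has a rational expansion with leading
term
\begin{equation}\label{leading}
2\,X(\lambda)!\;C(\lambda)\,X^{-X(\lambda)-1}\,.
\end{equation}
Moreover, for all $m\ge0$ and $a\ge1$,
\begin{equation}\label{CW}
\widehat C(a,\lambda)=-\sum_{K\subset\{1,\dots,m\}}W_{\lambda_K}\bigl(X(a,\lambda)\bigr)\,.
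\end{equation}
\end{prop}

\begin{proof}
Both statements are proved by induction on~$m$. Let $m\ge1$ and $q=X(\lambda)$. By the induction
hypothesis, every term of~\eqref{defR} has a rational expansion. The term $I=\emptyset$ begins with
$-4\,(q+1)!\,C(\lambda)\,X^{-q-2}$, and every other term is
$O\bigl(X^{-X(\lambda_J)-2}X^{-X(\lambda_I)-1}\bigr)=O(X^{-q-3})$. So \eqref{defW} converges. By the
Euler--Maclaurin formula, for each integer $k\ge2$ the sum $\sum_{i\ge0}(X+2i)^{-k}$ has a rational
expansion with leading term $X^{1-k}/(2k-2)$. In particular, a remainder $O(X^{-k})$ in $R_\lambda$
contributes $O(X^{1-k})$ to~$W_\lambda$. We may therefore sum the expansion of $R_\lambda$ term by
term, which proves the first statement.

For $m=0$, formula~\eqref{CW} is the case $n=1$ of Corollary~\ref{corgamma}. Put
$S_\lambda:=-\sum_KW_{\lambda_K}$ and let $m\ge1$. By~\eqref{defW}, we have
$S_\lambda(X+2)-S_\lambda(X)=-\sum_{K\ne\emptyset}R_{\lambda_K}(X)$. Inserting~\eqref{defR} and
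summing first over all $K\supset J$, we find
\[
S_\lambda(X+2)-S_\lambda(X)=\sum_{\substack{I\sqcup J=\{1,\dots,m\}\\ J\ne\emptyset}}
C(\lambda_J)\;\rho_{X(\lambda_J)}(X)\;S_{\lambda_I}\bigl(X-X(\lambda_J)\bigr)\,.
\]
At $X=X(a,\lambda)$ this equals the right-hand side of~\eqref{rechat}, by the induction hypothesis.
Thus the difference of the two sides of~\eqref{CW} is independent of~$a$. It vanishes because both
sides tend to~$1$ as $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpoly}]
For a partition~$\mu$, the number of subsets $K$ for which $\lambda_K$ is a rearrangement of~$\mu$ is
$\prod_r\binom{p_r(\lambda)}{p_r(\mu)}$. Let $W_{\mu,k}\in\QQ$ be the coefficient of $X^{-k}$ in the
expansion of~$W_\mu$. Then \eqref{CW} gives~\eqref{expansion} with
\[
\widehat c_k(p_1,p_2,\dots)=-\sum_{\mu\ne\emptyset}W_{\mu,k}\,\prod_{r\ge1}\binom{p_r}{p_r(\mu)}\,,
\qquad k\ge1\,.
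\]
By~\eqref{leading}, only the finitely many partitions with $X(\mu)\le k-1$ contribute. For each of
them the product is a polynomial without constant term, of degree $\sum_r(2r+1)\,p_r(\mu)=X(\mu)$.
\end{proof}

\begin{remark}\label{remW}
In \cite[Section~7]{GNYZ}, formal power series $W_\lambda(X)$ are defined by requiring~\eqref{CW} to
hold asymptotically. They are thus the expansions of the functions~\eqref{defW}, and \eqref{leading}
proves the formula for their leading terms that is conjectured at the end of that section.
\end{remark}

\end{document}
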